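# Exact Algorithms for Linear Layouts: One Queue Is Subexponential, Many Pages Are as Hard as Subgraph Isomorphism

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a stack (queue) layout, the vertices of a graph are ordered and its edges are distributed over pages that contain no crossing (nested) pair. We study the time needed to compute such layouts in terms of the number $n$ of vertices, and obtain three results:

1. A $2^{O(\sqrt n\log^{3/2}n)}$ algorithm for 1-page queue layouts. The best previous bound was $2^{O(n)}$ [ESA'25]. As the problem is NP-hard at treewidth two, small separators alone do not suffice. We combine them with a surgery on the cylinder that brings a layout into a normal form.
2. A reduction showing that this is optimal up to a factor $n^{o(1)}$ in the exponent, under the Satisfiability Hypothesis.
3. A reduction from Subgraph Isomorphism on $n$ vertices to computing the stack number, and likewise the queue number, on $O(n)$ vertices. A single-exponential algorithm for either parameter, as asked for at ESA'25, would thus yield one for Subgraph Isomorphism.

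## 1 Introduction

A *linear layout* of a graph consists of a total order $\prec$ of its vertices and an assignment of its edges to *pages*. For vertices $a\prec b\prec c\prec d$, the edges $ac$ and $bd$ *cross*, and the edges $ad$ and $bc$ *nest*. A layout is a *stack layout* if no page contains crossing edges, and a *queue layout* if no page contains nested edges. The least numbers of pages in such layouts are the *stack number* and the *queue number*. Recognition is NP-complete already for two stacks [10] and for one queue [18].

Much has been learned recently about structural parameterizations of these problems. Both are fixed-parameter tractable with respect to the vertex cover number [6, 7], vertex integrity [12] and treedepth [13]. On the other hand, recognizing 1-queue graphs is NP-hard on outerplanar graphs of pathwidth five [4].

Less is known about their complexity in terms of the number $n$ of vertices. Ganian, Müller, Ordyniak, Paesani and Rychlicki [16] compute 2-page stack layouts in time $2^{O(\sqrt n)}$, using an algorithm parameterized by treewidth. For 1-page queue layouts, the fastest known algorithm takes time $2^{O(n)}$ and is due to Depian, Fink, Ganian and Surianarayanan [12]. The latter authors point out the gap between these two bounds. They also ask whether the general problems can be solved in single-exponential time.

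**Contributions.** Our **first contribution** closes this gap up to a polylogarithmic factor in the exponent.

**Theorem 1.** *There is a deterministic algorithm that, in time $2^{O(\sqrt n\log^{3/2}n)}$, finds a 1-page queue layout of a given $n$-vertex graph or reports that there is none.*

The same bound follows for recognizing leveled planar graphs, since these are the bipartite 1-queue graphs [2].

The hardness result of [4] rules out the treewidth approach used for two stacks. The difficulty is that a small separator may leave many components, and a dynamic program must remember which of them it has placed. We split the components with at most two attachments into *straight* and *crooked* ones. Planarity limits the number of crooked components. The straight ones can be sorted into an order fixed in advance, by cutting open a drawing on the cylinder and sewing in a disc. The sets that have to be remembered then have short descriptions.

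Our other two results concern hardness. The Exponential Time Hypothesis (ETH) has recently been reported to fail (see [20]), so we do not use it and state both results as unconditional reductions. The weaker *Satisfiability Hypothesis* [23, 20] asserts that for no $\varepsilon>0$ can 3-SAT with $N$ clauses be solved in time $2^{O(N^{1-\varepsilon})}$. Our **second contribution** shows that the square root in Theorem 1 is necessary under this hypothesis.

**Theorem 2.** *Given a 3-CNF formula with $N$ clauses, one can construct in polynomial time a graph with $O(N^2)$ vertices that has a 1-page queue layout if and only if the formula is satisfiable. Hence the Satisfiability Hypothesis excludes a running time of $2^{O(n^{1/2-\varepsilon})}$ for every $\varepsilon>0$.*

Our **third contribution** addresses the general question. Subgraph Isomorphism asks whether a graph $P$ is isomorphic to a subgraph of a graph $H$.

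**Theorem 3.** *Given graphs $P$ and $H$ with at most $h$ vertices, one can construct in polynomial time an integer $\ell$ and a graph $G$ with $O(h)$ vertices such that $G$ has an $\ell$-page stack layout if and only if $P$ is isomorphic to a subgraph of $H$. The same holds for queue layouts.*

Thus a running time of $2^{O(n)}$, or of $2^{o(n\log n)}$, for the stack or queue number would carry over to Subgraph Isomorphism. By a reduction of Cygan et al. [11], it would also carry over to Graph Homomorphism. We know of no single-exponential algorithm for either problem. In contrast, ordering parameters such as treewidth, pathwidth and cutwidth can be computed in time $2^{O(n)}$ [8]. The proof of Theorem 3 constructs graphs on $O(\ell)$ vertices whose $\ell$-page layouts are essentially unique.

The number of pages has to grow in Theorem 3. For constant $\ell$ there are only $2^{O(n)}$ layouts on $n$ positions, and each can be tested for isomorphism with the input [3].

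**Related Work.** The many-components obstacle is known from Subgraph Isomorphism on planar graphs, where Bodlaender, Nederlof and van der Zanden [9] obtain time $2^{O(n/\log n)}$ by grouping isomorphic components. Lower bounds of the form $2^{\Omega(n\log n)}$ were derived from ETH for Subgraph Isomorphism [11] and for permutation constraint problems [19]. We use several earlier ideas: drawings of queue layouts on a cylinder [1], rigid rods and the counting of edges by midpoints [18, 15], and zigzag pages as in the layouts of complete graphs [5].

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and logarithms are binary. Graphs are simple, and we identify a connected component with its vertex set. Of two nested edges, the outer one *covers* the inner one. A *$k$-rainbow* is a set of $k$ pairwise nested edges. A vertex order extends to an $\ell$-page queue layout if and only if it has no $(\ell+1)$-rainbow [18].

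We need two further known results. We write $c(Q)=\sum_{v\in Q}c(v)$.

**Proposition 4** (Djidjev [14])**.** *The vertices of a planar graph with non-negative vertex weights and non-negative vertex costs $c$ can be partitioned into sets $Q,U_1,U_2$ such that no edge joins $U_1$ to $U_2$, each $U_i$ has at most $2/3$ of the total weight, and $c(Q)=O\big(\sqrt{\sum_v c(v)^2}\big)$.*

**Proposition 5** (topological Ehresmann theorem, see [21, §6])**.** *Let $X$ be a compact surface and $\theta\colon X\to\mathbb R/\mathbb Z$ a map. Suppose every point has a neighborhood that can be identified with an open subset of $[0,\infty)\times\mathbb R$ so that $\theta$ becomes the second coordinate modulo 1. Then $\theta$ is a locally trivial fiber bundle.*

**Cylindrical Layouts.** Given a vertex order and an orientation of $G$, two arcs $xy$ and $x'y'$ form an *inversion* if $x\prec x'$ and $y'\prec y$. A *cylindrical layout* is an order together with an orientation that has no inversion. Orienting a 1-page queue layout from left to right gives a cylindrical layout. Conversely, two nested edges form an inversion under every orientation, so the order of a cylindrical layout is a 1-page queue layout. The *out-list* of a vertex consists of its outgoing arcs sorted by their heads, and its *in-list* of its incoming arcs sorted by their tails.

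Identify the vertices with their positions in $[n]$. For every arc $xy$ and integer $t$, draw the segment from $(x,t)$ to $(y,t+1)$. This gives a plane drawing, the *lift*, and we call the second coordinate *height*. Taking heights modulo 1 gives a crossing-free drawing of $G$ on the cylinder $[0,n+1]\times\mathbb R/\mathbb Z$. In it, all vertices have height 0 and every arc climbs monotonically once around. Conversely, every such drawing defines a cylindrical layout.

The *winding number* of a cycle is the number of its forward arcs minus the number of its backward arcs. The drawing shows the following.

**Observation 6.** *In a cylindrical layout, every cycle has winding number $-1$, $0$ or $1$, and a cycle with nonzero winding number separates the two ends of the cylinder. Moreover, the graph $G^*$ obtained from $G$ by joining all pairs of consecutive vertices is planar.*

A *level function* of an oriented graph is an integer-valued function $\lambda$ with $\lambda(y)=\lambda(x)+1$ for every arc $xy$. One exists if and only if all cycles have winding number 0.

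## 3 A Subexponential Algorithm for 1-Page Queue Layouts

In this section we prove Theorem 1. We may assume that $G$ is connected and, by Observation 6, planar. We first study components with at most two attachments, then derive the normal form, and finally give the dynamic program.

### 3.1 Straight and Crooked Pieces

Let $A$ be a set of one or two vertices, called *terminals*. An *$A$-piece* is a component $C$ of $G-A$ with $N(C)=A$. We let $C^+$ be the graph formed by all edges with an end in $C$. The *parity* of $C$ is even if $|A|=1$. Otherwise it is the parity of the length of a shortest path between the terminals in $C^+$.

Fix an arbitrary *canonical order* of the $A$-pieces. The three largest $A$-pieces, with ties broken canonically, are *big*. Any others are *small*, and $W_A$ denotes their union. None of these notions depends on a layout.

**Lemma 7.** *Let $A\ne A'$. Then $W_A$ and $W_{A'}$ are disjoint and non-adjacent, or, possibly after exchanging $A$ and $A'$, some small $A'$-piece contains $W_A$ and a big $A$-piece.*

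*Proof.* Assume that $W_A$ and $W_{A'}$ are nonempty. Suppose first that a small $A'$-piece $C'$ meets $A$. Every $A$-piece avoiding $A'$ is adjacent to $A\cap C'$ and therefore lies in $C'$. At least one of the three big $A$-pieces avoids $A'$, so $|C'|>|C|$ for every small $A$-piece $C$. If such a $C$ met $A'$, the symmetric argument would give $|C|>|C'|$. Hence $C'$ contains all small $A$-pieces as well.

By symmetry, it remains to consider the case $W_{A'}\cap A=W_A\cap A'=\emptyset$. A small $A$-piece and a small $A'$-piece that intersect or are adjacent would then contain each other. This would give $A=A'$. ∎

Thus any two small pieces are disjoint or comparable by inclusion. If a small $A$-piece $C$ is properly contained in a small piece $C'$, then $W_A\subsetneq C'$ and $|C'|\ge 2|C|$. Every vertex therefore lies in at most $1+\log n$ small pieces, and
$$\sum_A |W_A|\le n(1+\log n).\tag{1}$$

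**Definition 8.** In a cylindrical layout, a piece $C$ is *straight* if $C^+$ has a level function in which every terminal is the unique minimum or the unique maximum. Otherwise $C$ is *crooked*.

**Lemma 9.** *For every $A$ and every integer $L\ge1$, at most $10L$ crooked $A$-pieces have at most $L$ vertices.*

*Proof.* At most two $A$-pieces contain a cycle with nonzero winding number. Indeed, of three such cycles in different pieces, one would separate the other two. But those two are connected through a terminal by a path avoiding the first piece.

Let $C$ be any other $A$-piece. It has a level function, with minimum $\mu$ and maximum $\nu$. An *arch* of $C$ is a path of length at least two in $C^+$ such that:

- it starts at a terminal and has all inner vertices in $C$, and
- its lift from height 0 ends at height 0, with the inner vertices all strictly above or all strictly below that height.

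Suppose $C$ has no arch. Then every arc from a terminal into $C$ ends at level $\mu$. Otherwise we could follow it by a path in $C$ up to the first vertex of smaller level and obtain an arch. Likewise, every arc from $C$ to a terminal starts at level $\nu$. No terminal has arcs of both kinds, since they would lie on a cycle of winding number $\nu-\mu+2\ge2$. Two terminals do not have arcs of the same kind, since a path between them would be an arch. So we can give each terminal the level $\mu-1$ or $\nu+1$, and $C$ is straight.

Now suppose three pieces have arches with the same first vertex $a$ and the same extreme height $\eta$, say $\eta>0$. Lift them from $(a,0)$. Add a vertex above height $\eta$, adjacent to a highest vertex of each arch. Add another vertex below height 0, adjacent to the last vertices of the arches, and contract its edges. The result is planar. However, the interiors of the three arches, together with $a$ and the two new vertices, form a $K_{3,3}$ minor.

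For pieces with at most $L$ vertices there are at most $2\cdot2L$ choices of $(a,\eta)$. The total is therefore at most $8L+2\le10L$. ∎

### 3.2 Sorting the Straight Pieces

Straight pieces may be interlocked with each other and with the rest of the graph. The next lemma lets us pull them apart.

**Lemma 10.** *Suppose a cylindrical layout contains a path $P$ from $a$ to $a'$ whose inner vertices have degree two. Suppose further that its lift starts at height $0$, ends at height $d\ge1$, and has all inner vertices strictly in between. Replace $P$ by a directed path from $a$ to $a'$ with $d$ arcs. Then the new oriented graph has a cylindrical layout in which all retained vertices keep their lists, the first and last new arcs taking the places of those of $P$.*

*Proof.* We may assume $d\ge2$. Let $\tilde P$ be the lifted path and let $\phi(t)=\min\{t,1,d-t\}$. Cut the plane along $\tilde P$. Move the part of the strip $\mathbb R\times[0,d]$ lying to the right of $\tilde P$ by the map
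$$(x,t)\mapsto(x+3n\phi(t),\,t).$$
The path $\tilde P$ and its image meet only at their ends, so they bound a disc $\Delta$. The polygonal curve $\Gamma$ through $(a,0)$, $(2n,1)$, $(2n,d-1)$ and $(a',d)$ runs through the interior of $\Delta$ with increasing height.

A thin neighborhood of $P$ on the cylinder is a copy of a thin neighborhood of $\tilde P$. We can thus cut the cylinder along $P$ and sew in $\Delta$ in the same way. This gives an annulus $X$ with a height map $\theta\colon X\to\mathbb R/\mathbb Z$. Near $\Delta$ the map looks like height in the plane, and elsewhere nothing has changed. By Proposition 5, $\theta$ is a fiber bundle.

Each fiber is a compact 1-manifold with one endpoint on each boundary circle of $X$. So it consists of one interval and possibly some circles. By local triviality, the union of the intervals is open and closed. As $X$ is connected, there are no circles. Hence $X$ is an interval bundle over the circle with two boundary components. It therefore admits a homeomorphism to the standard cylinder that preserves height and orientation.

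Draw the new path along $\Gamma$, with its vertices at the integer heights. All vertices now have height 0 and every arc climbs once around, so we have a cylindrical layout. The lists of a vertex record the left-to-right order of the arcs in a small neighborhood of it, and this order is preserved. ∎

A *bundle* is a nonempty set consisting of all small straight $A$-pieces of one parity, for some $A$. It is *tidy* if, for some terminal $a\in A$, the arcs between $a$ and the bundle form an interval of the out-list or of the in-list of $a$, and within this interval the pieces appear one after another in canonical order.

**Lemma 11.** *If $G$ has a cylindrical layout, then it has one in which every bundle is tidy.*

*Proof.* We first show how to make one bundle $\mathcal B$ of $A$-pieces tidy.

Suppose $A=\{a,a'\}$. For two pieces of $\mathcal B$, the values $\lambda(a')-\lambda(a)$ have equal parity and differ by the winding number of a cycle. By Observation 6 they are equal. So we may assume that $\lambda(a)=0$ and $\lambda(a')=d>0$ in every piece of $\mathcal B$. Let $P$ be a path from $a$ to $a'$ through one of them.

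Suppose instead that $A=\{a\}$, and set $\lambda(a)=0$. Choose a piece attaining the largest absolute level $d$. By symmetry we may assume that its levels are positive. For every $C\in\mathcal B$ with negative levels, reverse all arcs of $C^+$, which creates no inversion within $C^+$. Let $P$ be a shortest path from $a$ to level $d$ through the chosen piece.

In both cases, delete all vertices of the bundle and all edges incident with it, except those of $P$. Use Lemma 10 to replace $P$ by a directed path $q_0q_1\dots q_d$. Then replace each $q_j\notin A$ by a block consisting of all level-$j$ vertices of the bundle. List the block piece by piece in canonical order, keep the old order within each piece, and restore the edges.

Consider two arcs whose tails lie in a common block, or whose heads do. They join the same two levels of the bundle. They form no inversion, whether they come from one piece or from two. Any other inversion would give an inversion in the layout with the path $q_0\dots q_d$. So we have a cylindrical layout of $G$, and $\mathcal B$ is tidy.

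Apply this operation to the at most two bundles of each set $A$, in order of non-decreasing $|W_A|$. We check that treating $\mathcal B$ preserves earlier work. Let $E'$ be the set of edges incident with the other bundle of $A$, or with $W_{A'}$ for an earlier set $A'$. By Lemma 7, either $E'$ lies in $C^+$ for a single $C\in\mathcal B$, or it is disjoint from all these graphs. Hence $E'$ is reversed entirely or not at all, and the earlier bundles keep their members.

At each vertex, the operation keeps the relative order of the arcs of any one $C^+$, possibly exchanging the two lists. It also keeps the relative order of the arcs not incident with $\mathcal B$. At a terminal, it inserts the arcs of $\mathcal B$ piece by piece at a place previously held by one of them. So every interval of a list consisting of arcs of $E'$ remains an interval in the same order, and the earlier bundles stay tidy. ∎

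### 3.3 The Dynamic Program

For $Z\subseteq V(G)$, list the components of $G-Z$ grouped by their neighborhood. If the neighborhood has one or two vertices, the components in the group are pieces, and we sort them first by parity and then canonically. A *run* of $G-Z$ is a union of consecutive entries of this list. Runs do not depend on a layout.

For the analysis, fix a layout as in Lemma 11. Let $k_A$ be the number of crooked small $A$-pieces, and define the cost $c(v)=1+\max_{A\ni v}k_A$. By Lemma 9, the $i$-th smallest of these pieces has at least $i/10$ vertices, so $|W_A|\ge k_A^2/20$. With (1) we get
$$\sum_v c(v)^2\le 2n+4\sum_A k_A^2=O(n\log n).\tag{2}$$

**Lemma 12.** *If $Z\neq\emptyset$ and $U$ is a union of components of $G^*-Z$, then $U$ is a union of $O(c(Z))$ runs of $G-Z$.*

*Proof.* Contract each component of $G-Z$ to a vertex. By planarity, at most $2|Z|$ components have three or more neighbors, and the neighborhoods of size two form a planar graph on $Z$. Let $\mathcal A$ be the set of neighborhoods of size at most two. As planar graphs are 5-degenerate, we can assign each $A\in\mathcal A$ to one of its vertices so that every vertex receives at most six sets. Hence $|\mathcal A|\le6|Z|$, and the number of components lying in no bundle is at most
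$$2|Z|+\sum_{A\in\mathcal A}(3+k_A)=O(c(Z)).$$

Call consecutive entries $C,C'$ of the list a *switch* if exactly one of them lies in $U$. It suffices to bound the number of switches. By the above, only $O(c(Z))$ of them do not lie within one bundle. The others are of two kinds.

*Some piece $M$ of the bundle lies between $C$ and $C'$ in canonical order.* Then $M$ meets $Z$, and different switches give different pieces $M$. Let $\mathcal M$ be the family of small pieces that meet $Z$ and have their neighborhood in $\mathcal A$. Its minimal members are disjoint, so there are at most $|Z|$ of them. For any other $M\in\mathcal M$, take a maximal member $M'\subsetneq M$, say an $A'$-piece. By Lemma 7, $M$ is the smallest member that properly contains $W_{A'}$, so $A'$ determines $M$. Thus $|\mathcal M|\le|Z|+|\mathcal A|$.

*The pieces $C$ and $C'$ are consecutive in the bundle.* By tidiness, a list of some terminal contains consecutive arcs whose other ends are $w\in C$ and $w'\in C'$. These vertices lie in different components of $G^*-Z$, so some $z\in Z$ lies between them. At most one vertex has out-neighbors strictly on both sides of $z$, since two would give an inversion. The same holds for in-neighbors. So each $z$ accounts for at most two such switches. ∎

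It remains to ensure that separately constructed parts of a layout fit together. A *fence* is a pair $(i,j)\in\{0,\dots,n\}^2$. An edge with positions $x<y$ *respects* it if $x\le i$ implies $y\le j$, and $x>i$ implies $y\ge j$. In a 1-page queue layout, each $i$ has a fence $(i,j)$ respected by all edges: let $j$ be the largest right end of an edge with left end at most $i$, or 0 if there is none.

Let $b=\lceil K\sqrt{n\log n}\,\rceil$ for a sufficiently large constant $K$. A *state* $(Z,p,\Phi,U,I)$ consists of:

- a set $Z$ of at most $b$ vertices and an injection $p\colon Z\to[n]$;
- a set $\Phi$ containing one fence $(i,j)$ for each $i$ of the form $p(z)-1$ or $p(z)$;
- a union $U$ of at most $b$ runs of $G-Z$;
- a union $I$ of maximal intervals of $[n]\setminus p(Z)$.

There are $n^{O(b)}$ states. A state is *feasible* if $p$ can be extended by a bijection $U\to I$ so that the edges of $G[Z\cup U]$ respect $\Phi$ and no two of them nest. It *splits* into two states $(Z',p',\Phi',U_t,I_t)$, $t\in\{1,2\}$, if $p'$ extends $p$, $\Phi'\supseteq\Phi$, and for some set $Q$,
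$$Z'=Z\uplus Q,\qquad U=Q\uplus U_1\uplus U_2,\qquad I=p'(Q)\uplus I_1\uplus I_2 .$$

**Lemma 13.** *A state that splits into two feasible states is feasible.*

*Proof.* Combine the two placements. No edge joins $U_1$ to $U_2$, so every edge of $G[Z\cup U]$ belongs to some $G[Z'\cup U_t]$ and respects $\Phi'$. Suppose two edges nest, with positions $x<x'<y'<y$. No fence $(i,j)\in\Phi'$ has $x\le i<x'$, as this would give $y\le j\le y'$. Hence $[x,x']$ contains no position of $Z'$, and $x,x'$ lie in the same set $I_t$. Then both edges belong to $G[Z'\cup U_t]$, a contradiction. ∎

*Proof of Theorem 1.* Mark all feasible states with $U=I=\emptyset$, which can be recognized directly. Then repeatedly mark every state that splits into two marked states, and store the combined placement. This takes time $n^{O(b)}=2^{O(\sqrt n\log^{3/2}n)}$. Accept if the root state $(\emptyset,\emptyset,\emptyset,V(G),[n])$ is marked. By Lemma 13, its placement is then a 1-page queue layout.

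Conversely, suppose $G$ has a 1-page queue layout, and fix a layout as in Lemma 11. Start with $(Z,U)=(\emptyset,V(G))$. While $U\neq\emptyset$, apply Proposition 4 to $G^*[U]$ with costs $c$ and weights $c^2$, and recurse on $(Z\cup Q,U_1)$ and $(Z\cup Q,U_2)$. All weights are at least 1, so the recursion terminates.

By (2), a separator at depth $t$ has cost $O((2/3)^{t/2}\sqrt{n\log n})$. Hence $|Z|\le c(Z)=O(\sqrt{n\log n})$ throughout. Every $U$ that occurs is a union of components of $G^*-Z$. Its positions therefore form a union of maximal intervals free of $Z$, and by Lemma 12 it consists of at most $b$ runs. With the positions and fences of the fixed layout, each pair $(Z,U)$ thus gives a feasible state, and each recursive step is a split. By induction from the leaves, the root is marked. ∎

## 4 A Nearly Matching Lower Bound for One Queue

We reduce from the following coloring problem. Some edges of a square grid are marked *equal* or *different*. The task is to color the grid points with $0,1,2$ in accordance with the marks.

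By a standard construction, 3-SAT with $N$ clauses reduces to this problem on a grid of side $O(N)$. First reduce to 3-Coloring with $O(N)$ vertices and edges [17]. Draw each vertex as a horizontal line and each edge as a vertical segment in its own column. Refine the grid by a constant factor and realize these as paths of equal-edges, with one different-edge on each vertical segment. Replace each crossing by the planar crossover gadget of [17], realized as a grid minor whose branch sets consist of equal-edges.

*Proof of Theorem 2.* A *rod* is a path $p_0p_1p_2p_3$ with two further common neighbors $u,u'$ of $p_0$ and $p_2$, and two further common neighbors $v,v'$ of $p_1$ and $p_3$. Its ends are $p_0$ and $p_3$. Delete the unmarked grid edges and replace the marked ones by chains, read in the direction of increasing coordinates:

- An equal-edge becomes four rods, joined end to end.
- A different-edge becomes three rods, a single edge, and two more rods.

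The resulting graph $G$ is bipartite and has $O(N^2)$ vertices.

Suppose $G$ has a cylindrical layout. All winding numbers are even and hence 0, so there is a level function $\lambda$. If $\lambda(p_0)=\lambda(p_2)$ in some rod, then two of their three common neighbors share a level, and the four arcs involved contain an inversion. So $\lambda(p_0)\ne\lambda(p_2)$, and likewise $\lambda(p_1)\ne\lambda(p_3)$. The levels of the ends of each rod thus differ by exactly 3. It follows that $\lambda\bmod3$ is a valid coloring.

Conversely, let $\chi$ be a valid coloring. Draw the grid point $(i,j)$ at $(i-j,\ 12(i+j)+2\chi(i,j))$ and the grid edges as segments. Between two neighboring vertical lines the segments form a path of increasing height, so the drawing is plane. Equal-edges have height difference 12, and different-edges have a height difference in $\{8,10,14,16\}=\{12\pm3\pm1\}$.

A rod has a plane drawing on four levels, ordered $(p_0)$, $(u,u',p_1)$, $(p_2,v,v')$, $(p_3)$. For an equal-edge, let all rods point upward. For a different-edge, let the first two and last two rods point upward, and direct the middle rod and the single edge so as to obtain the required difference. In every case, all inner vertices of the chain lie strictly between the heights of its ends. We can thus draw the chain from left to right and squeeze it into a thin neighborhood of its segment.

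This is a plane drawing of $G$ in which every edge joins consecutive integer heights. Listing the vertices level by level, each level from left to right, gives a 1-page queue layout. ∎

## 5 From Subgraph Isomorphism to Stack and Queue Layouts

We prove Theorem 3 in two steps. We first reduce to a problem on four separately ordered tracks. We then build rigid *frames* that hold the tracks in place inside a stack or queue layout. Assume $V(H)=[h]$ and $h\ge2$.

### 5.1 A Problem on Four Tracks

A *track instance* $(J,k)$ consists of an integer $k$ and a graph $J$ without isolated vertices. The vertices of $J$ are partitioned into *tracks* $T_1,\dots,T_4$, and every edge joins consecutive tracks. Given an order of each track, edges $uv$ and $u'v'$ from $T_i$ to $T_{i+1}$ *clash* if $u<u'$ and $v'<v$. A *solution* consists of such orders and, for each $i$, a partition of the edges between $T_i$ and $T_{i+1}$ into $k_i$ clash-free classes, where $(k_1,k_2,k_3)=(1,k,1)$.

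**Lemma 14.** *For every $k\ge6h$, one can construct in time polynomial in $k$ a track instance $(J,k)$ with $O(k)$ vertices that has a solution if and only if $P$ is isomorphic to a subgraph of $H$.*

*Proof.* **Construction.** Put *rail* vertices $x_i$ into $T_2$ and $y_i$ into $T_3$, for $|i|\le30k$. Give each pair $x_i,x_{i+1}$ its own common neighbor in $T_1$, and each pair $y_i,y_{i+1}$ its own common neighbor in $T_4$. For $s\in\{10,20,\dots,10k\}$ and $|d|\le40k+1$, add the unique edge $e_s(d)=x_iy_j$ with $i+j\in\{s,s+1\}$ and $j-i=d$. On either rail, *slot $a$* is the space between the indices $10a$ and $10a+1$.

For $u\in V(P)$ and $t\in\{0,1,2\}$, add *free* vertices $u^t\in T_2$ and $\bar u^t\in T_3$. For both $c\in\{-th,\ k-(t+1)h\}$, join $u^t$ to $y_{10c}$ and $\bar u^t$ to $x_{10c}$.

Let $R_{0,0}$ be adjacency, $R_{1,1}$ inequality, and $R_{t,t'}$ equality for the seven other pairs $(t,t')$. Join $u^t$ to $\bar v^{t'}$ whenever $R_{t,t'}(u,v)$ holds in $P$. Whenever $R_{t,t'}(\alpha,\beta)$ holds in $H$, delete the edge $x_{10(th+\alpha)}y_{10(t'h+\beta)}$. Note that both indices of a deleted edge are multiples of 10.

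**From an embedding to a solution.** Given an embedding $\varphi$, put $u^t$ and $\bar u^t$ into slot $a=th+\varphi(u)$ and give them the index $10a+\frac12$. Order $T_2$ by increasing index and $T_3$ by decreasing index, and let $T_1$ and $T_4$ follow the rails. Two edges between $T_2$ and $T_3$ then clash if and only if one has strictly larger indices at both ends.

Let class $s$ consist of the edges whose index sum lies in $[s,s+1]$. These $k$ classes contain all edges between $T_2$ and $T_3$. If two edges of one class clash, then their indices differ by exactly $\frac12$ at both ends, and their sums are $s$ and $s+1$. The first then joins rail vertices, so the second joins free vertices, say in slots $a$ and $a'$. The first is thus $x_{10a}y_{10a'}$. But this edge was deleted, since $\varphi$ preserves all three relations.

**From a solution to an embedding.** A clash-free path between two tracks is monotone on both, so each rail is ordered monotonically. The rails run in opposite directions, since otherwise the more than $k$ edges $e_{10}(d)$ with $d$ odd would pairwise clash. We may therefore assume that they are ordered as above.

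Now $e_s(d)$ and $e_{s'}(d')$ clash whenever $s\ne s'$ and $|d-d'|\le2$. For odd $d$, all $k$ edges $e_s(d)$ are present and occupy all $k$ classes. Any present edge $e_s(d')$ with $|d-d'|\le2$ must then share the class of $e_s(d)$. So we can name the classes such that class $s$ contains all present edges $e_s(\cdot)$.

Suppose the edge from $u^t$ to $y_j$, where $j=10c$, is in class $s$. It clashes with neither $x_{s-j}y_{j+1}$ nor $x_{s-j+1}y_{j-1}$, so $u^t$ lies in slot $s/10-c$. The two values of $c$ show that this slot is in $\{th+1,\dots,th+h\}$. The same holds for $\bar u^t$. Call the slot number minus $th$ the *value* of the free vertex.

Finally, let an edge of class $s$ join free vertices in slots $a$ and $a'$, and put $i=10a$ and $j=10a'$. If $s<i+j$, it clashes with $x_iy_{s+1-i}$. If $s>i+j$, it clashes with $x_{i+1}y_{s-i}$. So $s=i+j$, and $x_iy_j$ must have been deleted. The two values therefore satisfy the corresponding relation in $H$. The equalities give all six copies of $u$ the same value $\varphi(u)$. The other two relations show that $\varphi$ is injective and preserves edges. ∎

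### 5.2 Offsets with Few Coincidences

Each page of a frame will be a zigzag with its own offset. We obtain the offsets from a variant of Singer's difference sets [22].

Let $m$ be least such that $\ell:=11^{m-1}+1\ge24h$, and put $B=10\cdot11^m$. Then $\ell\ge122$ and $100\ell\le B=O(h)$. Let $\gamma$ generate the multiplicative group of $\mathbb F_{11^m}$, let $\operatorname{Tr}$ be the trace to $\mathbb F_{11}$, and set
$$S=\{7B\}\cup\{B+10i : 0\le i\le11^m-2,\ \operatorname{Tr}(\gamma^i)=1\}.$$
This set consists of $\ell$ multiples of 10. Write them as $s_1>\dots>s_\ell$, so that $s_1=7B$ and the others lie in $[B,2B)$. They have the following properties.

- **(S1)** Each nonzero integer has at most $\ell/11$ representations $s-s'$ with $s,s'\in S$.
- **(S2)** Each integer has at most $\ell-1$ ordered representations $s+s'$, and no integer is both such a sum and such a difference.

For (S1), note that for $\gamma^d\neq1$ the equations $\operatorname{Tr}(x)=\operatorname{Tr}(\gamma^dx)=1$ have at most $11^{m-2}$ solutions, and that nonzero differences involving $s_1$ occur only once. Property (S2) holds because positive differences lie in $(0,B)\cup(5B,6B]$, sums without $s_1$ lie in $[2B,4B)$, and sums with $s_1$ are at least $8B$.

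In both frames, *gap $x$* is the space between the frame vertices $x$ and $x+1$.

### 5.3 A Frame for Stack Layouts

Crossings depend only on the cyclic order, so we view stack layouts as drawings on a convex polygon. Let $k=\lfloor\ell/4\rfloor$, $N=80B$ and $b=20B$. Take the cycle on $\mathbb Z_N$, with representatives in $(-40B,40B]$. For $s\in S$, let $E_s$ be the set of diagonals $xy$ with $x+y\equiv s$ or $s+1\pmod N$. These $N-3$ diagonals form a zigzag that triangulates the polygon.

Choose disjoint sets $S_1,S_2,S_3\subseteq S\setminus\{s_1,s_2\}$ of sizes $1,k,1$. The frame $F$ consists of the cycle and all sets $E_s$, except that for $s\in S_i$ we delete the two edges of $E_s$ at the vertex $b+i$. In total, $D=2k+4$ edges are deleted.

For $20B\le d\le60B$, let $e_s(d)$ be the diagonal $xy$ with $x+y\in\{s,s+1\}$ and $y-x=d$. We call these diagonals *central*. They satisfy $x<0<y$.

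**Lemma 15.** *In every $\ell$-page stack layout of $F$, the cyclic order is that of $\mathbb Z_N$ up to reflection. The pages can be named by $S$ so that page $s$ contains all central edges of $E_s$ that are present in $F$.*

*Proof.* At most $N$ edges are sides of the polygon, and each page holds at most $N-3$ diagonals. Since $F$ has $N+\ell(N-3)-D$ edges, at least $\ell-D$ pages triangulate the polygon.

Fix a side $xx'$. Each of these pages has a triangle $xx'w$ on that side. The vertices $w$ are distinct, because $xw$ or $x'w$ is a diagonal and lies on one page only. For all but at most two of them, both are diagonals. So $x$ and $x'$ have at least $\ell-D-2\ge\ell/2-6$ common neighbors.

Now let $x'-x\not\equiv0,\pm1$. At most four common neighbors of $x$ and $x'$ use a cycle edge. Every other one gives a congruence $x'-x\equiv(s'+\delta')-(s+\delta)$ with $s\neq s'$ and $\delta,\delta'\in\{0,1\}$. This congruence determines $s'-s$. By (S1), there are at most $2\ell/11+4<\ell/2-6$ common neighbors in total. This proves the first claim.

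The diagonals $e_s(d)$ and $e_{s'}(d')$ cross whenever $s\ne s'$ and $|d-d'|\le8$, since their sums differ by at least 9. Deleted edges have $d\equiv1,\dots,6\pmod{10}$. So if $10\mid d$, the edges $e_s(d)$ occupy all $\ell$ pages, and each present $e_s(d')$ with $|d-d'|\le8$ shares the page of $e_s(d)$. The edge $e_s(d+8)$ links $d$ to $d+10$, and the second claim follows. ∎

*Proof of Theorem 3 for stack layouts.* Take $(J,k)$ from Lemma 14. Let $G$ be the disjoint union of $F$ and $J$, with additional edges from every vertex of $T_i$ to its two *anchors* $s_1-g_i$ and $s_2-g_i$, where $g_i=b+i-1$. Then $G$ has $O(h)$ vertices.

Given a solution of $(J,k)$, put $T_i$ into gap $g_i$, reversing $T_2$ and $T_4$. Edges between the same two tracks now cross exactly when they clash. Put the present edges of $E_s$ on page $s$. Put the edges to the anchor $s_j-g_i$ on page $s_j$, where they form a star inside a triangle of the zigzag. The only frame edges crossed by an edge from $T_i$ to $T_{i+1}$ are those at $b+i$, so the $k_i$ classes fit on the pages in $S_i$. Finally, put the cycle on a page outside $\{s_1,s_2\}\cup S_1\cup S_2\cup S_3$. This is an $\ell$-page stack layout.

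Conversely, take an $\ell$-page stack layout of $G$ and apply Lemma 15. Let $u\in T_i$, and let the edge from $u$ to an anchor $z$ lie on page $s$. That page contains the central edges $\{z-1,s-z+1\}$ and $\{z+1,s-z\}$. These were not deleted: either $s\in\{s_1,s_2\}$, or $s-z$ differs from $g_i$ by at least 10. Hence $u$ lies between $z-1$ and $z+1$, or in gap $s-z$.

The two anchors of $u$ are negative and far apart, while $s-z>0$. So the second alternative holds for both. Their pages $s,s'$ thus satisfy $s-s'=s_1-s_2>5B$. This forces $s=s_1$, and so $u$ lies in gap $g_i$.

An edge from $T_i$ to $T_{i+1}$ therefore crosses all frame edges at $b+i$, and it must use a page in $S_i$. Reversing $T_2$ and $T_4$ gives a solution of $(J,k)$. ∎

### 5.4 A Frame for Queue Layouts

Now let $k=\ell$ and $N=50B$. For $p\in[\ell]$, let $E_p$ consist of the pairs $(x,y)$ with $p\le x<y\le N+1-p$ such that

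- $y-x\in\{s_p,s_p+1\}$, or
- $y-x<s_p$, and $x=p$ or $y=N+1-p$.

Each $E_p$ is a *staircase*, that is, a sequence of pairs in which every step increases one coordinate by 1. It runs from $(p,p+1)$ to $(N-p,N+1-p)$, has $2N+1-4p$ edges, and contains no nested pair. The sets $E_p$ are disjoint. Their union is the frame $F$, a graph on $[N]$ with $2\ell N-2\ell^2-\ell$ edges. We call the integers from $2\ell+1$ to $2N+1-2\ell$ *middle sums*.

**Lemma 16.** *In every $\ell$-page queue layout of $F$, the order is $1,\dots,N$ or its reverse. On the edges whose ends have a middle sum, the pages coincide with the sets $E_p$.*

*Proof.* Edges whose positions have the same sum pairwise nest. So each page has at most one edge for each of the $2N-4\ell+1$ middle sums. Only $2\ell(\ell-1)$ pairs of positions have another sum. These bounds add up to exactly $|E(F)|$, so every page has an edge for every middle sum. Since they do not nest, these edges form a staircase of positions.

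For $2\ell\le i\le N-2\ell$, each of the $\ell$ staircases moves its left coordinate from $i$ to $i+1$ at some step, and likewise its right coordinate. Hence:

> $(\ast)$ On every page, the vertices at positions $i$ and $i+1$ have a common neighbor to their left and a common neighbor to their right.

In particular, they have at least $2\ell$ common neighbors.

Call $(15B,35B]$ the *core*. Let $x$ be a core vertex and $d=|x'-x|\ge2$. Every edge on a path of length two from $x$ has length $s$ or $s+1$ for some $s\in S$. So a common neighbor of $x$ and $x'$ expresses $d$ as $(s+\delta)\pm(s'+\delta')$ with $\delta,\delta'\in\{0,1\}$. By (S2), only one sign occurs. The number of common neighbors is at most $4\ell/11$ for the minus sign and at most $2(\ell-1)$ for the plus sign. Thus $x$ has $2\ell$ common neighbors only with $x\pm1$.

Consider the sequence of vertices at positions $2\ell,\dots,N-2\ell+1$. It omits fewer than $4\ell$ vertices, so it contains vertices below and above the core. Consecutive entries have a common neighbor and hence differ by at most $14B+2$. The sequence therefore cannot jump over the core, and it must traverse the core in unit steps. After a possible reversal, the core is consecutive and increasing.

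We extend this by induction. Suppose $x+1,\dots,35B$ are consecutive and increasing, where $1\le x\le15B$, and put $y=x+1+s_1$. The edge $(x+1,y)$ spans $s_1$ positions, so it has a predecessor on the staircase of its page. As $(x+1,y-1)$ is not an edge, this predecessor joins $y$ to the vertex directly before $x+1$. The only neighbor of $y$ outside $[x+1,35B]$ is $x$, so that vertex is $x$. The upper end is symmetric, and the first claim follows.

Disjoint staircases keep their relative order from one sum to the next. The edges with middle sums thus have only one partition into $\ell$ staircases, which proves the second claim. ∎

*Proof of Theorem 3 for queue layouts.* Take $(J,k)$ from Lemma 14 and two copies $F,F'$ of the frame that share their vertex 1. Assign $T_3$ and $T_4$ to gaps $1$ and $2\ell-2$ of $F$, respectively. Assign $T_2$ and $T_1$ to gaps $1$ and $2\ell-2$ of $F'$. Join every vertex assigned to gap $g$ to the *anchor* $g+s_1+1$ of the same copy. The resulting graph $G$ has $O(h)$ vertices.

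Given a solution of $(J,k)$, lay out $F$ to the right and $F'$ to the left of vertex 1. Put each track into its gap, ordered from left to right as in the solution. Edges between the same two tracks then nest exactly when they clash. We bound the size of a rainbow by distinguishing three cases.

- It contains an edge between $T_2$ and $T_3$. Then it contains only such edges, and hence at most $k=\ell$.
- It contains an edge between $T_3$ and $T_4$ (or, symmetrically, $T_1$ and $T_2$). Then it contains just one. The edges inside it have their ends in $\{2,\dots,2\ell-2\}$, so there are at most $\ell-2$. An edge covering it starts at vertex 1 or joins $T_3$ to $s_1+2$, the last neighbor of 1. No two such edges nest, so the total is at most $\ell$.
- It contains no edge of $J$. The anchor edges can be added to $E_1$ without creating a nested pair, so it has at most $\ell$ edges.

Hence $G$ has an $\ell$-page queue layout.

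Conversely, take an $\ell$-page queue layout of $G$ and apply Lemma 16 to both copies. In each copy, vertex 1 is adjacent to $s_1+2$, and the edges of sum $s_1+4$ form an $\ell$-rainbow within $[2,s_1+2]$. If both copies lay on the same side of vertex 1, the edge to the farther copy of $s_1+2$ would cover the rainbow of the other copy. So they lie on opposite sides, say with $F$ on the right.

Let $u$ be assigned to gap $g$ of $F$, and let $z$ be its anchor. Suppose $uz$ lies on the page of $E_p$, and put $s=s_p$. If $u$ is left of $z$, then the edges $(z-s-1,z-1)$ and $(z-s,z+1)$ force $u$ into gap $z-s-1$. Otherwise, by symmetry, $u$ lies in gap $z+s$. So $u$ lies in gap $g$, or in a gap $x$ with $5B<x<15B$. In the latter case, $(\ast)$ gives four edges on every page, and any edge from $u$ to a vertex outside $F$ nests with one of them. As $u$ has a neighbor in $J$, this is impossible. The same argument applies to $F'$, so every track lies in its assigned gap.

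The pages partition the edges between $T_2$ and $T_3$ into $\ell=k$ clash-free classes. Two clashing edges between $T_3$ and $T_4$ would form an $(\ell+1)$-rainbow with the edges $(p,2\ell-p)$, $p\in[\ell-1]$. The same holds for $T_1$ and $T_2$. Hence $(J,k)$ has a solution. ∎

## 6 Concluding Remarks

By Theorems 1 and 2, one queue can be handled in essentially the same time as two stacks, and no faster under the Satisfiability Hypothesis, although the two problems behave very differently on graphs of bounded treewidth. It remains open whether the factor $\log^{3/2}n$ can be removed. Theorem 3 is a reduction and does not by itself exclude single-exponential time for the general problems. It shows that any such algorithm must also solve Subgraph Isomorphism in single-exponential time, and it raises the question of whether the converse holds.
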